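\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}_R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\RHom}{\operatorname{RHom}}

\title{\textbf{A short proof that a smooth category\\ need not be compactly generated}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

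\begin{abstract}
Let $R$ be the skew Laurent ring over $A=\Q[t^{1/2^n}:n\geq0]$ in which
$ut^qu^{-1}=t^{2q}$, and let $I$ be the ideal generated by $t$. Frolov proved
that the kernel of $D(R)\to D(R/I)$ is smooth and dualizable but not compactly
generated. We give a shorter and more elementary proof. Smoothness comes from
one short exact sequence, which is checked on monomials. A determinant over the
commutative ring $A$ shows that compact objects of the kernel have cohomology
of finite rank over $A$, and this rules out compact generation.
\end{abstract}

\section{Introduction}

Put
\[
 A=\Q[t^{1/2^n}:n\geq0],\qquad \m=(t^{1/2^n}:n\geq0),\qquad \sigma(t^q)=t^{2q}.
\]
Let $R=A[u,u^{-1};\sigma]$ be the skew Laurent ring, so that $ua=\sigma(a)u$
for $a\in A$, and let $I=\m R$. Since $\sigma$ is an automorphism of $A$ with
$\sigma(\m)=\m$, we have
\begin{equation}\label{eq:basis}
 R=\bigoplus_{j\in\Z}Au^j=\bigoplus_{j\in\Z}u^jA,\qquad
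 I=\bigoplus_{j\in\Z}\m u^j=\bigoplus_{j\in\Z}u^j\m .
\end{equation}
Thus $I$ is a two-sided ideal and $R/I=\Q[u,u^{-1}]$. Writing $D(-)$ for the
derived $\infty$-category of right modules, set
\[
 \C=\ker\bigl(-\Lt R/I\colon D(R)\longrightarrow D(R/I)\bigr).
\]

\begin{theorem}[Frolov {\cite[Theorem 1.1]{frolov}}]\label{thm:main}
$\C$ is a smooth dualizable category over $\Q$ that is not compactly generated.
\end{theorem}

The theorem disproves a conjecture of Ramzi \cite[Conjecture 0.6]{ramzi}.
The example is Frolov's, and his is the only earlier proof we know. We simplify
both of its substantial steps, and we assume no result of \cite{frolov}.
\vspace{5pt}

The first step is that $I$ is a perfect bimodule. In \cite{frolov}, a
resolution is built over an auxiliary skew polynomial ring and carried through
two flat extensions. In Section~\ref{sec:bimodule} we instead exhibit $I$
directly as the cone of an endomorphism of $R\otimes_{\Q[t]}R$. This sequence
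is a twisted form of the Mayer--Vietoris presentations of Dicks \cite{dicks}
and Waldhausen \cite{waldhausen}. It encodes the same bimodule generator and
relations as Frolov's resolution; the gain is in the proof of exactness.

The second step is to control the compact objects. For this, \cite{frolov}
constructs a division ring of fractions, proves it flat, uses a valuation to
compare matrix ranks over two division rings, and extends the comparison to
projective modules. Section~\ref{sec:compact} needs none of this. Its model is
Keller's argument \cite{keller}, based on an example of Wodzicki, for an ideal
in the Jacobson radical. There a matrix congruent to the identity is
invertible, by Nakayama's lemma. Here such a matrix need not be invertible, but
a determinant shows that it is injective with cokernel of finite rank over $A$,
and that is enough. The count of ranks is of the kind traditionally used to
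verify the Ore condition, as in \cite[Lemma 5.1]{frolov}.

The formal arguments in Sections~\ref{sec:kernel} and~\ref{sec:smooth} are
standard and follow \cite{frolov}.
\vspace{5pt}

\textbf{Conventions.} For a presentable stable $\Q$-linear category
$\mathcal{D}$, let $\End(\mathcal{D})$ be the category of its $\Q$-linear
colimit-preserving endofunctors. A dualizable $\mathcal{D}$ is \emph{smooth} if
the coevaluation $D(\Q)\to\mathcal{D}\otimes\mathcal{D}^\vee\simeq\End(\mathcal{D})$
has a colimit-preserving right adjoint, that is, if $\id_{\mathcal{D}}$ is
compact in $\End(\mathcal{D})$. We use three general facts.
\begin{enumerate}
\item[(a)] In the derived category of a ring, the compact objects are the
perfect complexes \cite[\S5]{kellerdg}.
\item[(b)] A retract, through $\Q$-linear colimit-preserving functors, of a
compactly generated stable $\Q$-linear category is dualizable
\cite[\S D.7]{sag}.
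\item[(c)] The assignment $M\mapsto(-\Lt M)$ is an equivalence from the derived
category of $R$-bimodules over $\Q$ to $\End(D(R))$
\cite[Theorem 4.8.4.1]{ha}.
\end{enumerate}

\section{The kernel as a retract}\label{sec:kernel}

Let $i\colon\C\to D(R)$ be the inclusion; it preserves colimits. Note that, by
\eqref{eq:basis}, multiplication by $t^q$ on either side of $R$ is injective.

\begin{lemma}\label{lem:retract}
The functor $r=-\Lt I$ takes values in $\C$, is right adjoint to $i$, and
satisfies $ri\simeq\id_\C$. Consequently $\C$ is dualizable, $I\in\C$, and
every compact object of $\C$ is a perfect complex.
\end{lemma}

\begin{proof}
The right module $I$ is the increasing union of the free modules $t^{1/2^n}R$,
hence flat. Each $t^{1/2^n}$ is the square of the next, so $I^2=I$. Therefore
$I\Lt R/I\simeq I/I^2=0$, and $r$ takes values in $\C$. Consider the natural
triangle
\[
 X\Lt I\longrightarrow X\longrightarrow X\Lt R/I .
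\]
Its third term vanishes for $X\in\C$, which gives $ri\simeq\id_\C$. For
arbitrary $X$ and for $Y\in\C$,
\[
 \RHom_R(Y,\,X\Lt R/I)\simeq\RHom_{R/I}(Y\Lt R/I,\,X\Lt R/I)=0,
\]
which gives the adjunction. Since $r$ preserves colimits, $\C$ is dualizable
by~(b), and the left adjoint $i$ preserves compact objects. These are perfect
by~(a).
\end{proof}

\section{A short exact sequence of bimodules}\label{sec:bimodule}

Let $B=\Q[t]$ and $W=R\otimes_BR$. Define bimodule maps $\psi\colon W\to W$ and
$\mu\colon W\to I$ by
\[
 \psi(x\otimes y)=xu^{-1}t\otimes uy,\qquad \mu(x\otimes y)=xty .
\]
The map $\psi$ is well defined because
$tu^{-1}t\otimes u=u^{-1}t^3\otimes u=u^{-1}t\otimes ut$ in $W$.

\begin{proposition}\label{prop:perfect}
The sequence
\begin{equation}\label{eq:ses}
 0\longrightarrow W\xrightarrow{\ 1-\psi\ }W\xrightarrow{\ \mu\ }I\longrightarrow0
\end{equation}
is exact, and $I$ is a perfect $R$-bimodule.
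\end{proposition}

\begin{proof}
We have $\mu\psi=\mu$ because $u^{-1}t^2u=t$. The map $\mu$ is surjective
because $\mu(u^{-n}\otimes u^n)=t^{1/2^n}$. The map $1-\psi$ is injective
because $\psi$ raises degrees by one for the grading
$W=\bigoplus_jR\otimes_BAu^j$, so that $w$ and $w-\psi w$ have the same lowest
component.

Now let $w\in\ker\mu$, and write $w$ as a finite sum of tensors
$x\otimes t^qu^j$. Modulo the image of $1-\psi$, such a tensor is congruent,
for every $m\geq j$, to
\[
 \psi^{m-j}(x\otimes t^qu^j)=x(u^{-1}t)^{m-j}\otimes t^{2^{m-j}q}u^m .
\]
For large $m$ the exponent $2^{m-j}q$ is an integer, so this power of $t$ can
be moved across the tensor sign. Taking one $m$ for all the terms, we get
$w\equiv z\otimes u^m$ with $z\in R$. Then $0=\mu(w)=ztu^m$, so $z=0$. Hence
\eqref{eq:ses} is exact.

It remains to see that $W$ is perfect. The ring $A$ is free over $B$ on the
monomials $t^q$ with $0\leq q<1$, so $R$ is free over $B$ on both sides.
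Applying $R\otimes_B-\otimes_BR$ to
\[
 0\longrightarrow B\otimes_\Q B\xrightarrow{\ t\otimes1-1\otimes t\ }
 B\otimes_\Q B\longrightarrow B\longrightarrow0
\]
therefore gives an exact sequence
$0\to R\otimes_\Q R\to R\otimes_\Q R\to W\to0$.
\end{proof}

\section{Smoothness}\label{sec:smooth}

\begin{theorem}\label{thm:smooth}
The identity functor is compact in $\End(\C)$.
\end{theorem}

\begin{proof}
Since $i\dashv r$, the functor $F\mapsto iFr$ from $\End(\C)$ to $\End(D(R))$
has right adjoint $G\mapsto rGi$. Together with $ri\simeq\id_\C$, this gives
natural equivalences
\[
 \Map(\id_\C,F)\simeq\Map\bigl(\id_\C,\,r(iFr)i\bigr)\simeq\Map(ir,\,iFr).
\]
The functor $F\mapsto iFr$ preserves colimits, and $ir=-\Lt I$ is compact by
Proposition~\ref{prop:perfect}, (a) and~(c). So the right-hand side commutes
with filtered colimits in $F$.
\end{proof}

\section{Compact objects have finite rank}\label{sec:compact}

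The ring $A$ is a commutative domain. By the \emph{rank} of a right $A$-module
or $R$-module $M$ we always mean the dimension of
$M\otimes_A\operatorname{Frac}(A)$ over the field $\operatorname{Frac}(A)$.
Rank is additive in short exact sequences, and $R$ has infinite rank by
\eqref{eq:basis}.

\begin{lemma}\label{lem:det}
Let $g$ be an endomorphism of the right $R$-module $F=R^{\oplus n}$ that is
congruent to the identity modulo $I$. Then $g$ is injective and its cokernel
has finite rank.
\end{lemma}

\begin{proof}
For $N\geq0$, let $F_N=\bigoplus_{|j|\leq N}(u^jA)^{\oplus n}$. This is a free
$A$-module of rank $(2N+1)n$, and $F=\bigcup_NF_N$. Let $p_N\colon F\to F_N$ be
the $A$-linear projection that discards the terms with $|j|>N$.

The map $g-1$ takes values in $FI=F\m$. Hence $p_Ng\colon F_N\to F_N$ is given
by a square matrix over $A$ congruent to the identity modulo $\m$. Its
determinant lies in $1+\m$ and so is nonzero. Thus $g$ is injective on every
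$F_N$, and therefore on $F$.

Choose $c$ such that the matrix of $g$ over $R$ involves only powers $u^j$ with
$|j|\leq c$. Then $gF_N\subset F_{N+c}$, and by injectivity $F_{N+c}/gF_N$ has
rank $2cn$ for every $N$. So
\[
 \operatorname{coker}g=\varinjlim_N\,F_{N+c}/gF_N
\]
has rank at most $2cn$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $P$ is a perfect complex and $P\Lt R/I\simeq0$, then $H^0(P)$ has finite
rank.
\end{proposition}

\begin{proof}
Represent $P$ by a bounded above complex of finitely generated free modules,
with differential $d$. Then $P/PI$ is a bounded above acyclic complex of free
$R/I$-modules, so it is contractible. Lift a contracting homotopy to $R$-linear
maps $h\colon P^k\to P^{k-1}$, and put
\[
 g=dh+hd .
\]
This is a null-homotopic chain map congruent to the identity modulo $I$.
Lemma~\ref{lem:det}, applied in each degree, gives an exact sequence of
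complexes
\[
 0\longrightarrow P\xrightarrow{\ g\ }P\longrightarrow Q\longrightarrow0
\]
in which $Q^0$ has finite rank. Since $H^0(g)=0$, the module $H^0(P)$ embeds in
$H^0(Q)$, which is a subquotient of $Q^0$.
\end{proof}

\begin{theorem}\label{thm:noncompact}
The object $I\in\C$ is not a filtered colimit of compact objects of $\C$.
\end{theorem}

\begin{proof}
Suppose that $I\simeq\varinjlim P_\alpha$ is such a colimit. Then
$I=\varinjlim H^0(P_\alpha)$, so for some $\alpha$ the image of
$H^0(P_\alpha)\to I$ contains $t$. This image has finite rank, by
Lemma~\ref{lem:retract} and Proposition~\ref{prop:finite}. But it contains
$tR\cong R$, which has infinite rank, a contradiction.
\end{proof}

\begin{remark}
In contrast with Keller's example, $\C$ does have nonzero compact objects. For
instance, $R/(1-tu)R$ is a compact object of rank one, so ``finite rank''
cannot be improved to ``rank zero'' in Proposition~\ref{prop:finite}.
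\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:retract} and Theorem~\ref{thm:smooth} show that $\C$ is
dualizable and smooth. In a compactly generated category every object is a
filtered colimit of compact objects, and by Theorem~\ref{thm:noncompact} this
fails in $\C$.
\end{proof}

\end{document}
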